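\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Acc}{\mathfrak A}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Persistence and unique ergodicity in spatial food chains\\
driven by a single Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
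\maketitle

\begin{abstract}
We study reaction-diffusion food chains of arbitrary length, with general
functional responses, in a heterogeneous habitat of arbitrary dimension. The only
noise is one real Brownian motion, which acts on the growth rate of the bottom
species through a generic spatial profile of arbitrarily small size. We show that
the long-term behaviour is decided by the signs of successive invasion rates
$\lambda_1,\lambda_2,\ldots$ An invariant probability measure under which all
species are present exists if and only if all these rates are positive. It is then
unique, and the law of every positive solution converges to it faster than any power
of time. Otherwise the chain is cut at the first non-positive rate. The critical
case of a zero rate is included.

No stability, monotonicity or large diffusion is assumed for the underlying
deterministic system. The proof rests on an infinite-dimensional Hörmander property,
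which holds along every nowhere differentiable Hölder path, and on a control
argument which starves the chain and then rebuilds it one level at a time.
\end{abstract}

\tableofcontents

\section{Introduction}

A food chain is a community of species, numbered from $1$ to $n$, in which every
species but the first feeds on the one just below it. In this paper the species
diffuse in a habitat $M$, their vital rates vary from place to place, and the
environment fluctuates at the bottom of the chain only.

The density $u_i(t,x)$ of species $i$ obeys
\begin{equation}\label{model}
\begin{aligned}
du_1&=\big(D_1\Delta u_1+u_1F_1(x,u)\big)\,dt+\sigma(x)\,u_1\circ dB_t,\\
\partial_tu_i&=D_i\Delta u_i+u_iF_i(x,u),\qquad i=2,\ldots,n,
\end{aligned}
\end{equation}
with Neumann boundary conditions. Here $D_i>0$, the growth rate $F_i$ depends only
on $(x,u_{i-1},u_i,u_{i+1})$, and $(B_t)$ is a \emph{one-dimensional} Brownian
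motion. A typical example is
\begin{equation}\label{example}
\begin{aligned}
u_1F_1&=u_1(r_1-s_1u_1)-u_2\phi_1,\\
u_iF_i&=u_i(-r_i-s_iu_i+e_i\phi_{i-1})-u_{i+1}\phi_i,
\end{aligned}
\qquad
\phi_i=\frac{b_iu_i^{q}}{1+h_iu_i^{q}+k_iu_{i+1}},
\end{equation}
where $u_{n+1}=0$ and the coefficients are smooth functions of $x$, with
$r_i,b_i,e_i,s_1>0$ and $s_i,h_i,k_i\ge0$. We take $q=1$, or $q=2$ and $h_i>0$. This
covers the Lotka-Volterra, Holling II and III, and Beddington-DeAngelis responses.

For Lotka-Volterra chains without space, the fate of the community is well
understood. T.~Gard and T.~Hallam \cite{GH} found the deterministic persistence
criterion, and A.~Hening and D.~Nguyen \cite{HN1,HN2} its stochastic counterpart.
M.~Benaïm, A.~Bourquin and D.~Nguyen \cite{BBN} then showed that noise at one end of
the chain is enough for convergence to a unique persistent measure. Their proof has
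two inputs. The noiseless system has a globally stable equilibrium, which provides an
accessible point, and $n$ Lie brackets span the state space.

The first input is lost when the functional response saturates, as three species
can already be chaotic \cite{HP}. For degenerate noise and nonlinear responses,
sharp results were obtained for two species in \cite{DNY,B,BCS}, and in \cite{NS}
for the critical case. The second input is lost when space is added, and with it
spatial patterns and spatio-temporal chaos \cite{Med}. For stochastic
reaction-diffusion models, N.~Nguyen and G.~Yin \cite{NY} gave sufficient conditions
for permanence and for extinction. Recently J.~Földes and D.~Stacy \cite{FS} extended
the persistence theory of \cite{B} to infinite dimensions. Their criterion yields the
existence of persistent measures, but not uniqueness or convergence. The classical
routes to unique ergodicity under very degenerate noise do not apply to \eqref{model}
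either. They concern additive noise and polynomial nonlinearities \cite{HM}, bounded
noise and a globally stable equilibrium \cite{KNS}, or order-preserving equations
\cite{BS}.

Our aim is to show that the conclusion of \cite{BBN} survives the loss of both
inputs. Let $\lambda_{k+1}$ be the growth rate of species $k+1$ when it is rare and
species $1,\ldots,k$ are in statistical equilibrium. For a generic profile $\sigma$,
however small, we prove the following alternative.
\begin{description}
\item[(a)] If all the $\lambda_k$ are positive, there is exactly one persistent
measure, and it attracts every positive initial condition at a superpolynomial rate.
\item[(b)] If $\lambda_{k+1}$ is the first non-positive rate, there is no persistent
measure, and the statistics of every positive solution are those of the chain formed
by the first $k$ species.
\end{description}
Thus one scalar noise on one species erases all multistability, whatever the number
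of unstable modes. To our knowledge the result is new already for a predator and its
prey in space, and for the three-species model of \cite{HP} without space.

\paragraph*{Outline of contents}
Section 2 lists the hypotheses, defines the invasion rates and states the theorems.
Section 3 contains the core of the proof. After some persistence estimates, we show
that the derivative of the solution with respect to the noise has dense range, deduce
a coupling of nearby solutions, and prove that any two solutions can be brought close
to each other. Section 4 turns this into uniqueness and a rate of convergence.
Section 5 treats negative and zero invasion rates. The appendix shows that the
hypothesis on $\sigma$ is generic.

\section{Notations and results}

\subsection{Notations}

The habitat $M$ is a smooth compact connected Riemannian manifold of dimension
$d\ge0$ and volume one, with smooth and possibly empty boundary. It may be the
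closure of a bounded domain of $\RR^d$, or a torus. If $d=0$, it is a point and
\eqref{model} is a stochastic differential equation. Integrals with no domain are
over $M$, and $\|\cdot\|$ is always a supremum norm. We write
$\partial_jF_i=\partial F_i/\partial u_j$.

We let $\CC^k=C(M)^k$, and we let $\CC^k_{++}$ be the subset on which all components
are positive. The distance $\|\log u-\log u'\|$ is complete on $\CC_{++}^k$ and
induces its usual topology. The semigroup of \eqref{model} is $(P_t)$, and
$\Pi^u_t=\frac1t\int_0^t\delta_{u(s)}ds$ is the occupation measure of the solution
with $u(0)=u$. We write $\mu f=\int f\,d\mu$. The \emph{$k$-chain} is the system for
$(u_1,\ldots,u_k)$ obtained by setting $u_{k+1}=\cdots=u_n=0$. Constants $C$ and $c$
are positive and may change from line to line.

\subsection{Preliminaries}

The following hypotheses are in force throughout.
\begin{description}
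\item[(H1)] $F$ extends to a smooth function, holomorphic in $u$, on a neighbourhood
of $M\times\RR^n_+$ in $M\times\mathbb C^n$. On $M\times\RR_+^n$, the functions $F_i$
and $\partial_jF_i$ have at most polynomial growth.
\item[(H2)] There are $\alpha,C,c_1,\ldots,c_n>0$ such that $F_1\le C$,
$F_i\le-\alpha+Cu_{i-1}$ for $i\ge2$, and
$$\sum_ic_iu_iF_i\le C-\alpha(u_1^2+u_2+\cdots+u_n).$$
\item[(H3)] $\partial_1F_1(x,0)\ne0$ for all $x$, $\ \partial_{i-1}F_i>0$ whenever
$u_{i-1}>0$, and $\partial_{i+1}F_i\le0$.
\item[(H4)] $\sigma$ is smooth and positive, with zero normal derivative on
$\partial M$. There is $\sigma_*>\min\sigma$ such that the set $\{\sigma\le\sigma_*\}$
does not meet $\partial M$ and its points are separated by the functions
$$\gamma_0=\sigma,\qquad\gamma_{j+1}=\nabla\sigma\cdot\nabla\gamma_j,\quad j\ge0.$$
\end{description}
Hypotheses (H1)--(H3) hold for \eqref{example}, with $c_{i+1}=c_i/\max e_{i+1}$, and
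they pass to every $k$-chain. Hypothesis (H4) does not involve $F$ or the $D_i$, and
it is unchanged if $\sigma$ is multiplied by a positive constant. For $d=0$ it only
says that $\sigma>0$. The next result is proved in Section \ref{sec:app}.

\begin{proposition}\label{prop:generic}
Let $d\geq1$. Let $\Sigma$ be the set of smooth positive functions with zero normal
derivative whose minimum is not attained on $\partial M$, with the $C^\infty$
topology.
\begin{itemize}
\item[(a)] (H4) holds on a residual subset of $\Sigma$.
\item[(b)] (H4) holds if $\sigma\in\Sigma$ has a single minimum point, near which
$M$ is Euclidean and $\sigma=\min\sigma+\sum_{i}(\beta_ix_i^2/2+x_i^3/3)$, where the
$\beta_i>0$ have pairwise irrational ratios.
\end{itemize}
\end{proposition}

The invasion rates are defined recursively. First,
\begin{equation}\label{lambda}
\lambda_1=\lim_{N\to\infty}\frac1N\,\E\log\int y(N,x)\,dx,
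\end{equation}
where $dy=(D_1\Delta y+F_1(x,0)y)\,dt+\sigma y\circ dB_t$ and $y(0)=1$. Suppose that
$1\le k<n$ and that
\begin{equation}\tag{$\mathrm P_k$}
\lambda_1,\ldots,\lambda_k\ \text{ are defined and positive.}
\end{equation}
Theorem \ref{thm:pers} below, applied to the $k$-chain, gives a unique invariant
probability measure $\Pi_k$ on $\CC^k_{++}$. Let $u(t)$ be the corresponding
stationary solution. Then $\lambda_{k+1}$ is the limit \eqref{lambda} for the equation
\begin{equation}\label{invasion}
\partial_ty=D_{k+1}\Delta y+F_{k+1}\big(x,u_1(t),\ldots,u_k(t),0,\ldots,0\big)\,y .
\end{equation}
These limits exist by Lemma \ref{lem:erg}. Condition $(\mathrm P_0)$ is empty.

\begin{remark}
For a Lotka-Volterra chain with $d=0$, the mean of $\Pi_k$ is the positive
equilibrium of the $k$-chain, and $\lambda_{k}$ has the sign of the constant
$\widetilde\delta(k)$ of \cite{BBN}. In general, dividing \eqref{invasion} by $y$ and
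integrating gives
$$\lambda_{k+1}\ge\iint F_{k+1}(x,u,0)\,dx\,\Pi_k(du),$$
and in the same way $\lambda_1\ge\int F_1(x,0)\,dx$. So in \eqref{example} all the
rates are positive if the death rates $r_2,\ldots,r_n$ are successively chosen small.
\end{remark}

\subsection{Main results}

\begin{theorem}\label{thm:pers}
Suppose that $\lambda_1,\ldots,\lambda_n>0$. Then
\begin{itemize}
\item[(a)] $(P_t)$ has a unique invariant probability measure $\Pi=\Pi_n$ on
$\CC^n_{++}$.
\item[(b)] For every $u\in\CC^n_{++}$, $P_t(u,\cdot)\to\Pi$ weakly, and almost surely
$\Pi_t^u\to\Pi$ weakly.
\end{itemize}
\end{theorem}

The convergence is quantitative.

\begin{theorem}\label{thm:rate}
Suppose that $\lambda_1,\ldots,\lambda_n>0$. For every $p$ there is $C$ such that
$$|P_t\varphi(u)-\Pi\varphi|\le C\,\big(1+\|u\|+\|\log u\|\big)^C\,t^{-p}$$
for all $t\ge1$, all $u\in\CC_{++}^n$ and all $\varphi$ such that $|\varphi|\le1$ and
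$|\varphi(v)-\varphi(v')|\le\|\log v-\log v'\|$.
\end{theorem}

The third theorem covers all remaining cases. For $k=0$, $\Pi_k\otimes\delta_0$
means $\delta_0$.

\begin{theorem}\label{thm:ext}
Let $0\le k<n$. Suppose that $\lambda_1,\ldots,\lambda_k>0$ and $\lambda_{k+1}\le0$,
and let $u\in\CC^n_{++}$.
\begin{itemize}
\item[(a)] Almost surely, $\Pi^u_t\to\Pi_k\otimes\delta_0$ weakly on $\CC^n$, and
$$\lim_{t\to\infty}\frac{\log\|u_{k+1}(t)\|}t=\lambda_{k+1},\qquad
\limsup_{t\to\infty}\frac{\log\|u_i(t)\|}t\le-\alpha\quad(i\ge k+2).$$
\item[(b)] If $\lambda_{k+1}<0$, then also $P_t(u,\cdot)\to\Pi_k\otimes\delta_0$
weakly.
\end{itemize}
\end{theorem}

\begin{corollary}
There is an invariant probability measure on $\CC^n_{++}$ if and only if
$\lambda_1,\ldots,\lambda_n>0$. There is never more than one.
\end{corollary}

\begin{remark}
A non-negative component which is not identically zero becomes positive at once, so
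the restriction to $\CC^n_{++}$ is harmless. Unlike \cite{BBN}, we do not treat noise
on the predators, and the convergence is not in total variation. We do not know
whether the rate in Theorem \ref{thm:rate} is always exponential. On convergence in
law in the extinction regime, see also \cite{BHT}.
\end{remark}

\section{Stochastic persistence}

Theorems \ref{thm:pers} and \ref{thm:rate} are proved by induction on $n$. In this
section and the next one, we assume them for all shorter chains.

\subsection{Some mathematical tools}

Let $\Omega$ be the space of continuous paths on $[0,1]$ starting from $0$, with the
Wiener measure $\P$ and the Cameron-Martin space $\HH$. We put
$\omega_j=B_{j+\cdot}-B_j\in\Omega$.

\paragraph{Linear estimates.}
Equations are solved path by path. For a continuous path $\omega$ and a bounded
potential $Q(t,x)$, the equation $dy=(D\Delta y+Qy)\,dt+\sigma y\circ d\omega$ means
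that $v=e^{-\sigma\omega(t)}y$ solves the Neumann problem
\begin{equation}\label{veq}
\partial_tv=D\Delta v+2D\omega\,\nabla\sigma\cdot\nabla v
+\big(Q+D\omega\Delta\sigma+D\omega^2|\nabla\sigma|^2\big)v .
\end{equation}
The predators correspond to $\omega=0$. We use the following standard properties of
positive solutions. They come from the maximum principle, the Harnack and Hölder
estimates and the local $L^1$--$L^\infty$ bound \cite{L}, applied on time intervals
of length $1/\Lambda$.
\begin{description}
\item[(L1)] If $y,y'$ have the same path and potentials $Q,Q'$, then
$$\max\log\frac{y'}{y}(t)\le\max\log\frac{y'}{y}(0)+\int_0^t\max(Q'-Q)\,ds.$$
If $Q=Q'$, this is strict for $t>0$ unless $y'/y$ is constant. Replacing $\omega$ by
$\omega+h$, with $h\in\HH$, amounts to adding $\sigma\dot h$ to the potential.
\item[(L2)] If $1+\omega^2+|Q|\le\Lambda$ on $[0,1]$, then for $t\le1$ we have
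$\|y(t)\|\le e^{C\Lambda}\|y(0)\|$ and $\|\log y(t)\|\le\|\log y(0)\|+C\Lambda$.
Moreover $\|\log y(1)-\log\int y(0)\|\le C\Lambda$, and a Hölder norm of
$y(1)/\int y(0)$ is bounded in terms of $\Lambda$.
\item[(L3)] If $1+\omega^2+Q^+\le\Lambda$ on $[t-s,t]$, then
$$\|y(t)\|\le Ce^{C\|\omega\|}(\Lambda+1/s)^{d/2}\sup_{[t-s,t]}\int y .$$
\end{description}

\paragraph{Masses and shapes.}
As in \cite{FS}, we keep track of the shape of an absent species. Let $\Theta$ be the
set of positive continuous functions of integral one, and let
$E=\RR_+^n\times\Theta^n$, with the complete metric
$|m-m'|+\|\log\theta-\log\theta'\|$. A point $z=(m,\theta)$ represents the densities
$u_i=m_i\theta_i$. Given $z$ and a path, let $y_i$ solve the linear equation of
species $i$ with $y_i(0)=\theta_i$ and potential $F_i(x,u(t))$, where
$u_i(t)=m_iy_i(t)$. Then $u$ solves \eqref{model}. We set
$$a_i(t)=\log\int y_i(t),\quad m_i(t)=m_ie^{a_i(t)},\quad
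\theta_i(t)=e^{-a_i(t)}y_i(t),\quad Z_t=(m(t),\theta(t)),$$
and we write $a_i=a_i(1)$, a function on $E\times\Omega$.

Since $\nabla\sigma$ is tangent to $\partial M$, we have
$\|e^{t\Delta}\dv(v\nabla\sigma)\|\le Ct^{-1/2}\|v\|$. So the mild form of this system
is a Volterra equation for continuous functions, which depends smoothly on
$(m,y(0),\omega)$. It has a unique local solution. By (H2) and the maximum principle,
applied to $y_1,y_2,\ldots$ in turn, the solution is global, and it is bounded on
bounded sets of data, paths and times. By the implicit function theorem it is a
smooth function of $(m,y(0),\omega)$. In particular $(Z_t)$ is a Feller process on
$E$. The sets
$$E_k=\{m_1,\ldots,m_k>0\},\qquad S_k=E_k\cap\{m_{k+1}=\cdots=m_n=0\}$$
are invariant, $E_0=E$, and $S_n$ is identified with $\CC^n_{++}$. From now on,
\emph{invariant} and \emph{ergodic} measures on $E$ are probability measures and
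refer to the chain $(Z_N)_{N\in\mathbb N}$. We let $\PP_k$ be the set of invariant
measures carried by $E_k$.

For a function $f$ on $E\times\Omega$ we write $f_j=f(Z_j,\omega_j)$ and
$\mu f=\iint f\,d\mu\,d\P$. Put
$$\Xi(z,\omega)=e^{\|\omega\|}\Big(1+\sup_{t\le1}\|u(t)\|\Big),$$
and call $f$ \emph{tame} if $|f|\le C\,\Xi^C$. We fix $\ell=C_0\Xi^{C_0}$, with $C_0$
so large that $\ell$ dominates the quantity $C\Lambda$ of (L2) for every species, as
well as the Lipschitz constants of $F$, in $u$ and in $\log u$, on the box
$[0,e\sup_{t\le1}\|u(t)\|]^n$. By (L2), $|a_i|\le\ell$,
$\|\log\theta(1)\|\le2\ell$, and
\begin{equation}\label{compact}
\Xi(z,\omega)\le R\ \Longrightarrow\ Z_1\in\Gamma_R
\end{equation}
for some compact set $\Gamma_R\subset E$. On $E_k$ we use the weight
$$W_k(z)=1+\|u\|+\|\log\theta\|+\sum_{i\le k}\log^+(1/m_i),$$
which satisfies
\begin{equation}\label{Wgrowth}
W_k(Z_t)\le C\Big(W_k(z)+\sum_{j\le t}\ell_j\Big).
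\end{equation}
Once $k$ is fixed, $X\lesssim Y$ means $X\le CW_k(z)^CY$, where $z$ is the initial
point. If there are two initial points, we add their weights. An estimate containing
a free exponent $p$ is asserted for every $p\ge1$, with $C$ depending on $p$.

\paragraph{Pairs of solutions.}
For $\kappa\in\CC^n$, let $y'$ be the solution with the same $m$, with
$y'_i(0)=\theta_ie^{\kappa_i}$, and with a second path $\omega'$. Put
$\kappa(t)=\log y'(t)-\log y(t)$, so that the second copy has densities
$u_i'(t)=u_i(t)e^{\kappa_i(t)}$. Then $(Z_t,\kappa(t))$ is a continuous control system
on $E\times\CC^n$, with controls $(\omega,\omega')$. Note that $\kappa_i$ is meaningful
even if $m_i=0$. If $\omega'=\omega+h$, then (L1) and Gronwall's lemma give
\begin{equation}\label{gronwall}
\sup_{t\le1}\|\kappa(t)\|\le e^\ell\big(\|\kappa\|+\|\sigma\|\,|h|_\HH\big),
\end{equation}
provided the right-hand side is at most $1$. Similarly, let $y^0$ be the solution
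obtained when $m_{k+1},\ldots,m_n$ are replaced by $0$. If
$\eps:=e^{5\ell}\|u_{k+1}(0)\|\le1$, then on $[0,1]$
\begin{equation}\label{removal}
\|\log y_i-\log y_i^0\|\le\eps\quad(i\le k),\qquad
\log y_{k+1}\le\log y^0_{k+1}+\eps .
\end{equation}
The last inequality uses $\partial_{k+2}F_{k+1}\le0$.

\begin{lemma}\label{lem:moments}
Let $q\ge1$, and use the weight $W_0$. Then $\sup_j\E_z\Xi_j^q\lesssim1$ and
$\sup_{\mu\in\PP_0}\mu\,\Xi^q<\infty$. There is $L=L(q)$ such that
$$\P_z\Big(\sum_{j<N}\Xi_j^q>LN\Big)\lesssim N^{-p}.$$
\end{lemma}

\begin{proof}
Let $U=1+\sum c_im_i$. By Itô's formula, (H2) and Jensen's inequality, $U(Z_t)$ has
drift at most $C-cU-cm_1^2$ and diffusion coefficient at most $Cm_1$. For $s\ge1$, the
Itô correction of $U^s$ is absorbed by the term $-cm_1^2$ when $U$ is large, so $U^s$
has drift at most $C_s-cU^s$. With the Burkholder inequality we get
\begin{equation}\label{Udrift}
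\E_zU(Z_1)^s\le e^{-c}U(z)^s+C_s,\qquad\E_z\sup_{t\le2}U(Z_t)^s\le C_sU(z)^s .
\end{equation}
Apply (L3), with time lag $1/n$, to $u_i$ on $[i/n,2]$ for $i=1,\ldots,n$ in turn. By
(H2), $\sup_{[1,2]}\|u\|$ is bounded by a polynomial in $\sup_{[0,2]}U$ and
$\sup_{[0,2]}e^{|B|}$. The same holds on $[0,1]$ if we include $\|u(0)\|$ among the
variables: use the maximum principle for $t\le1/\Lambda$, and (L3) with lag
$1/\Lambda$ afterwards. Hence $\E_z\Xi_0^q\lesssim1$ and $\E_z\Xi_1^q\le CU(z)^s$ for
some $s=s(q)$. Together with \eqref{Udrift} this gives the first two claims.

Conditioning twice, and summing the first inequality in \eqref{Udrift}, we bound
$\sum_{j<N}\Xi_j^q$ by $\Xi_0^q+CU(z)^s+CN$ plus three martingales, whose increments
have all moments $\lesssim1$. The Burkholder and Markov inequalities give the last
claim.
\end{proof}

\subsection{Invasion rates and recurrence}

\begin{lemma}\label{lem:erg}
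Every ergodic measure $\mu$ on $E$ is carried by some $S_j$, and then $\mu a_i=0$ for
$i\le j$ and $\mu a_i\le-\alpha$ for $i\ge j+2$. If $j<n$ and $(\mathrm P_j)$ holds,
then $\lambda_{j+1}$ is well defined, $S_j$ carries an invariant measure, and every
such measure has marginal $\Pi_j$ and satisfies $\mu a_{j+1}=\lambda_{j+1}$.
\end{lemma}

\begin{proof}
Each set $\{m_i>0\}$ has $\mu$-measure $0$ or $1$. If it has measure $1$, then
$\log m_i(N)/N\to0$ in probability by stationarity, so $\mu a_i=0$ by Birkhoff's
theorem. If $m_{i-1}=0$, then $a_i\le-\alpha$ by (H2). This proves the first
assertion.

Start the first $j$ species from $\Pi_j$, and the others with zero mass and constant
shape. The Cesàro means of the laws of $Z_N$ are tight by Lemma \ref{lem:moments} and
\eqref{compact}, and any limit is an invariant measure on $S_j$. Any invariant $\mu$
on $S_j$ has marginal $\Pi_j$, by Theorem \ref{thm:pers}(b) for the $j$-chain. By
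(L1), $N\mu a_{j+1}$ differs from the expectation in the definition of
$\lambda_{j+1}$ by at most $\mu\|\log\theta\|\le2\mu\ell<\infty$.
\end{proof}

The next statement is a quantitative form of the method of average Lyapunov
functions \cite{B,FS}.

\begin{proposition}\label{prop:ld}
Assume $(\mathrm P_k)$. Then $\PP_k$ is compact. Let $f$ be tame and upper
semicontinuous. Then $\mu\mapsto\mu f$ is upper semicontinuous on $\PP_k$, and if it
is negative, there is $c>0$ such that
$$\P_z\Big(\sum_{j<N}f_j>r-cN\Big)\lesssim(r+N)^{-p}
\qquad(z\in E_k,\ r\ge0,\ N\ge1).$$
\end{proposition}

\begin{proof}
For $r\ge CN^2$ the bound follows from Lemma \ref{lem:moments} and Markov's
inequality. So it suffices to treat $r=0$.

Let first $k=0$. Choose $q\geq1$ with $f^2\le C\Xi^q$. By Lemma \ref{lem:moments} we
may work on the event $\sum_{j<N}\Xi_j^q\le LN$, with $L$ large. By \eqref{compact},
the measure $\nu_N=\frac1N\sum_{j=1}^N\delta_{Z_j}$ then lies in the compact set
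$$\mathcal Q=\{\nu:\nu(E\setminus\Gamma_R)\le L/R\text{ for all }R\},$$
which contains $\PP_0$ as a closed subset. Truncating $f$ at levels $\pm L'$ changes
$\frac1N\sum f_j$, and $\mu f$ for $\mu\in\PP_0$, by $O(1/L')$. Hence we may assume
that $f$ is bounded. Then $\bar f=\int f\,d\P$ is upper semicontinuous on $E$, and so
is $\nu\mapsto\nu\bar f$. Let $\max_{\PP_0}\mu f=-3c$. The compact set
$\{\nu\in\mathcal Q:\nu\bar f\ge-2c\}$ contains no invariant measure. It is therefore
covered by finitely many open sets $\{|\nu(P_1\varphi-\varphi)|>\delta\}$, with
$\varphi$ bounded and continuous and $\delta>0$. By Azuma's inequality, $\nu_N$ lies
in one of them with exponentially small probability. The same inequality controls
$\sum(f_j-\bar f(Z_j))$, and the case $k=0$ follows.

Now let $k\ge1$. By Lemma \ref{lem:erg} we can choose positive numbers
$p_k,p_{k-1},\ldots,p_1$, in this order, so that $b=\sum_{i\le k}p_ia_i$ satisfies
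$\mu b\ge1$ for all ergodic $\mu$ on $S_0\cup\cdots\cup S_{k-1}$. For the other
ergodic measures $\mu b=0$. So $\PP_k=\{\mu\in\PP_0:\mu b=0\}$ is compact. For large
$L$, the function $f-Lb$ has negative mean under every ergodic measure, hence under
every invariant one, and the case $k=0$ applies to it. Finally,
$$\sum_{j<N}b_j=\sum_{i\le k}p_i\log\frac{m_i(N)}{m_i}\le C\big(\Xi_N+W_k(z)\big),$$
which exceeds any fixed multiple of $N$ with probability $\lesssim N^{-p}$.
\end{proof}

Assume $(\mathrm P_k)$. By compactness of $\PP_k$ we can fix $R_k$ such that the open
set
$$K_k=\{z\in E_k:W_k(z)<R_k\}$$
has measure larger than $3/4$ under every $\mu\in\PP_k$.

\begin{corollary}\label{cor:rec}
Assume $(\mathrm P_k)$ and let $z\in E_k$.
\begin{itemize}
\item[(a)] The probability that fewer than $3N/4$ of $Z_0,\ldots,Z_{N-1}$ lie in
$K_k$ is $\lesssim N^{-p}$.
\item[(b)] $\E_zW_k(Z_N)^p\le C+CW_k(z)^C/(N+1)$, and $\mu W_k^p\le C$ for
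$\mu\in\PP_k$.
\item[(c)] There are $L$ and a compact set $K'\subset E_k$ such that
$\P_z(Z_1\in K',\,\ell_0\le L)\ge1/2$ for all $z\in K_k$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), take $f=3/4-\Ind_{K_k}$. Let $\varrho$ be the first positive integer time in
$K_k$. By (a), \eqref{Wgrowth} and the Cauchy-Schwarz inequality,
$\E_z[W_k(Z_N)^p;\varrho>N]\lesssim(N+1)^{-2}$. Decomposing according to the last
visit to $K_k$ gives the first bound in (b). The second follows by truncating $W_k$
and letting $N\to\infty$. Part (c) follows from \eqref{compact} and $|a_i|\le\ell$.
\end{proof}

\subsection{An infinite-dimensional Hörmander property}

Let $J=J(z,\omega):\CC^n\to\CC^n$ and $A=A(z,\omega):\HH\to\CC^n$ be the derivatives
at zero of $\kappa(1)$ with respect to $\kappa$ and to $h=\omega'-\omega$. The operator
$J$ is compact by parabolic smoothing, and its norm is at most $e^\ell$ by
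\eqref{gronwall}. Call a path \emph{rough} if it is Hölder continuous and nowhere
differentiable. Almost every path is rough.

\begin{proposition}\label{prop:dense}
Let $z\in E_{\max(n-1,1)}$ and let $\omega$ be rough. Then $A(z,\omega)$ has dense
range in $\CC^n$.
\end{proposition}

For $n\geq2$ the top species may have zero mass, and this will be essential. As in
\cite{HM}, we work with the adjoint equation and exploit the irregularity of the
path. The appearance of $|\nabla\sigma|^2$ is familiar from bilinear control
\cite{DN,DPU}. Here the reaction term allows us to take \emph{products} of the
functions $\gamma_j$, and this is why one profile is enough.

\begin{lemma}\label{lem:rough}
Let $\omega$ be rough and let $I\subset(0,1)$ be an open interval. Let $Q(t,w)$ be
analytic in $w\in\RR$, with $Q$ and all its $w$-derivatives of class $C^1$ on
$I\times\RR$. If $Q(t,\omega(t))=0$ on $I$, then $Q\equiv0$.
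\end{lemma}

\begin{proof}
If $\partial_wQ(t,\omega(t))\ne0$ for some $t$, the implicit function theorem makes
$\omega$ differentiable at $t$. So $\partial_wQ$ satisfies the same hypothesis. By
induction, all $w$-derivatives of $Q$ vanish at $(t,\omega(t))$.
\end{proof}

We also need unique continuation in space, in the following classical form. Let
$\rho$ be $C^1$ in $t$ and $C^2$ in $x$ on $(0,1)\times M$, and suppose that locally
$|\partial_t\rho_i+D_i\Delta\rho_i|\le C(|\rho|+|\nabla\rho|)$ for every $i$. If $\rho$
vanishes on $(0,1)\times O$ for a non-empty open set $O$, then $\rho\equiv0$. For one
equation see \cite{SS}. For a system, one adds the Carleman inequalities of the
components, which hold with a weight independent of $D_i$ \cite[Chapter I]{FI}.

\begin{proof}[Proof of Proposition \ref{prop:dense}]
Write $\log y_1=g+\sigma\omega(t)$. By Schauder theory, $g,y_2,\ldots,y_n$ are $C^1$ in
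$t$ and $C^2$ in $x$ on $(0,1]\times M$, with Hölder derivatives. On the interior of
$M$ they are $C^1$ functions of $t$ with values in $C^\infty$. If
$\dot h\in C_c^\infty(0,1)$, then $Ah=\zeta(1)$, where $\zeta=0$ near $t=0$ and
$$\partial_t\zeta_i=D_i\Delta\zeta_i+2D_i\nabla\log y_i\cdot\nabla\zeta_i
+\sum_ju_j\,\partial_jF_i\,\zeta_j+\Ind_{\{i=1\}}\sigma\dot h .$$
Take a vector of finite signed measures which annihilates the range of $A$. Let
$\rho$ be the solution of the adjoint Neumann problem
\begin{equation}\label{adjoint}
-\partial_t\rho_i=D_i\Delta\rho_i-2D_i\dv(\rho_i\nabla\log y_i)
+u_i\sum_j\partial_iF_j\,\rho_j
\end{equation}
which converges weakly to this vector as $t\uparrow1$. On $(0,1)\times M$ it has the
same regularity as $g$. By duality
\begin{equation}\label{orth}
\int\sigma\rho_1(t)\,dx=0,\qquad0<t<1,
\end{equation}
and we must show that $\rho=0$. Lowering $\sigma_*$, we assume that
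$\sigma_*<2\min\sigma$, and we put $O=\{\sigma<\sigma_*\}$. If $d=0$, then $\rho_1=0$
and we go directly to Step 4. Terms involving a species of index larger than $n$ are
to be omitted.

\medskip\noindent\emph{Step 1: localisation near the minimum of $\sigma$.}
Differentiating \eqref{orth} gives $Q(t,\omega(t))=0$, where
\begin{align*}
Q(t,w)={}&D_1\int\rho_1\big(\Delta\sigma+2\nabla\sigma\cdot\nabla g
+2w|\nabla\sigma|^2\big)\,dx\\
&+\int\sigma\,m_1e^{g+\sigma w}\sum_{j=1}^2\rho_j\,
\partial_1F_j\big(x,m_1e^{g+\sigma w},u_2,u_3\big)\,dx .
\end{align*}
The term $\int\rho_1\nabla\sigma\cdot\nabla g$ is $C^1$ in $t$, with derivative
$\int\partial_t\rho_1\nabla\sigma\cdot\nabla g-\int\dv(\rho_1\nabla\sigma)\partial_tg$.
So Lemma \ref{lem:rough} applies and $Q\equiv0$. The first line is affine in $w$ and
the second tends to $0$ as $w\to-\infty$. Hence both vanish identically. Put
$$\beta_j=\partial_1F_j(x,0,u_2,u_3),\qquad G=e^g(\beta_1\rho_1+\beta_2\rho_2).$$
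Expanding the second line to first order in $e^{\sigma w}$, and using $m_1>0$, we find
that for fixed $t$
$$\Big|\int_O\sigma Ge^{\sigma w}dx\Big|\le Ce^{\sigma_*w},\qquad w\le0 .$$
Thus the entire function $s\mapsto\int_O\sigma Ge^{s(\sigma_*-\sigma)}dx$ is bounded on
the positive real axis. It is of exponential type, and bounded on
$\{\operatorname{Re}s\le0\}$. By the Phragmén-Lindelöf principle in the two remaining
quadrants it is bounded, hence constant. It tends to $0$ as $s\to-\infty$, so it is
zero. Differentiating at $s=0$ and using polynomial approximation, we obtain
\begin{equation}\label{level}
\int_OG(t,x)\,\psi(\sigma(x))\,dx=0\quad\text{for all $t\in(0,1)$ and all continuous }\psi.
\end{equation}

\medskip\noindent\emph{Step 2: Lie brackets.}
Let $\xi=(g,\log y_2,\ldots,\log y_n,\rho_1,\ldots,\rho_n)$, restricted to $O$. It
solves $\partial_t\xi=Y(\xi,\omega(t))$, where
$$Y(\xi,w)=Y_0(\xi)+wY_1(\xi)+w^2Y_2(\xi)+R(\xi,w).$$
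Here $Y_0$ contains the reaction terms evaluated at $u_1=0$, and $R$ is the rest of
these terms. For fixed smooth $\xi$, the function $R(\xi,w)$ is analytic in $w$ and
tends to $0$ in $C^\infty(O)$ as $w\to-\infty$. By \eqref{veq} and \eqref{adjoint}, the
only non-zero components of $Y_1$ and $Y_2$ are
$$Y_1^{g}=D_1(\Delta\sigma+2\nabla\sigma\cdot\nabla g),\qquad
Y_1^{\rho_1}=2D_1\dv(\rho_1\nabla\sigma),\qquad Y_2^{g}=D_1\gamma_1 .$$

Call \emph{observable} a functional
$\Phi(\xi)=\int_OP(x,\xi,\nabla\xi,\ldots,\nabla^r\xi)\,dx$, where $P$ is smooth and
vanishes for $x$ outside a compact subset of $O$. The derivatives $Y_1\Phi$ and
$Y_2\Phi$ of an observable along these vector fields are observables. Let $\mathcal N$
be the vector space of observables such that $\Phi(\xi(t))=0$ for all $t\in(0,1)$. If
$\Phi\in\mathcal N$, Lemma \ref{lem:rough} shows that
$D\Phi(\xi(t))\,Y(\xi(t),w)=0$ for all $t$ and $w$. Letting $w\to-\infty$, we see that
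$Y_2\Phi$ and $Y_1\Phi$ belong to $\mathcal N$.

Let $T_f$ be the derivative along the constant vector field that adds $f$ to $g$. Then
$$Y_2=D_1T_{\gamma_1},\qquad T_fY_1-Y_1T_f=2D_1T_{\nabla\sigma\cdot\nabla f}.$$
So $\mathcal N$ is stable under $T_{\gamma_j}$ for all $j\ge1$. Take a smooth $\psi$
which vanishes in a neighbourhood of $[\sigma_*,\infty)$. By \eqref{level},
$\int G\psi(\sigma)\in\mathcal N$, and $T_f$ acts on such an observable by multiplying
the integrand by $f$. Therefore $G\psi(\sigma)$ is orthogonal to every polynomial in
$\gamma_0,\gamma_1,\ldots$ By (H4) and the Stone-Weierstrass theorem, $G=0$ on
$(0,1)\times O$.

\medskip\noindent\emph{Step 3: the bottom species.}
For $f\in C_c^\infty(O)$, the observable $\int f(\beta_1\rho_1+\beta_2\rho_2)$ now lies
in $\mathcal N$. Applying $Y_1$ gives $\beta_1\dv(\rho_1\nabla\sigma)=0$ on
$(0,1)\times O$.

Fix $x\in O$ and suppose that $\beta_1(t,x)=0$ on an interval of times. The analytic
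function $s\mapsto\partial_1F_1(x,0,s)$ is non-zero at $s=0$ by (H3). So $n\ge2$, and
$u_2(t,x)$ is a positive constant on this interval. There
$$D_2\Delta u_2+u_2F_2\big(x,m_1e^{g+\sigma w},u_2,u_3\big)=0\quad
\text{for }w=\omega(t),$$
hence for all $w$ by Lemma \ref{lem:rough}. This contradicts $\partial_1F_2>0$. By
continuity, $\dv(\rho_1\nabla\sigma)=0$ on $(0,1)\times O$.

It follows that $\dv(|\rho_1|\nabla\sigma)=0$ almost everywhere in $O$. Testing against
$(\sigma_*-\sigma)^+$ gives $\int_O|\rho_1||\nabla\sigma|^2=0$. By (H4), $\sigma$ is not
constant on any non-empty open subset of $O$. Hence $\rho_1=0$ on $(0,1)\times O$.

\medskip\noindent\emph{Step 4: up the chain.}
Suppose that $\rho_1,\ldots,\rho_i$ vanish on $(0,1)\times O$, with $i<n$. Then
\eqref{adjoint} reduces there to $u_i\,\partial_iF_{i+1}\,\rho_{i+1}=0$. Since $m_i>0$,
(H3) gives $\rho_{i+1}=0$. Thus $\rho=0$ on $(0,1)\times O$, and unique continuation
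ends the proof.
\end{proof}

\subsection{Coupling of nearby solutions}

By a \emph{coupling} we mean a sequence $(\omega_j,\omega'_j)$ such that, given the
past up to time $j$, both $\omega_j$ and $\omega_j'$ have law $\P$. We construct an
asymptotic coupling in the sense of \cite{H}, by a finite-dimensional transformation
of the noise as in \cite{Sh,KNS}. Thanks to Proposition \ref{prop:ld}, no quantitative
version of Proposition \ref{prop:dense} is needed.

\begin{proposition}\label{prop:local}
Let $k=\max(n-1,1)$ and assume $(\mathrm P_k)$. There are $c,r_0>0$ with the following
property. For $z\in E_k$, $r\ge r_0$ and $\|\kappa\|\le e^{-r}$, there are a coupling
and a stopping time $\tau\in\{1,2,\ldots,\infty\}$ such that
$$\P(N\le\tau<\infty)\lesssim(r+N)^{-p}\qquad(N\geq1),$$
and $\|\kappa(t)\|\le e^{r-ct}\|\kappa\|$ for all $t\ge0$ on the event
$\{\tau=\infty\}$.
\end{proposition}

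\begin{proof}
Let $\Lambda=2\sup_{\PP_k}\mu(\ell+1)+2$. Let $z\in E_k$ and let $\omega$ be rough. The
compact operator $J$ is a norm limit of operators of finite rank, since $\CC^n$ has
the approximation property. By Proposition \ref{prop:dense} there is a bounded
operator $R:\CC^n\to\HH$ of finite rank such that $J+AR$ has norm less than
$e^{-\Lambda}$. This remains true on a small ball around $(z,\omega)$ in
$E_k\times\Omega$. On that ball we may also assume that the second derivatives of
$(\kappa,h)\mapsto\kappa(1)$ are bounded near zero.

Countably many of the open balls with half these radii cover all such $(z,\omega)$.
Since $\PP_k$ is compact, a finite union $\mathcal G$ of them satisfies
$(\mu\otimes\P)(\mathcal G)>1/2$ for all $\mu\in\PP_k$. Let $R_l$ be the corresponding
operators. Choose Lipschitz functions $\chi_l\ge0$, supported in the full balls, whose
sum is at most $1$ and equals $1$ on $\mathcal G$. Set
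$$h=\sum_l\chi_l(z,\omega)R_l\kappa,\qquad f=\ell+1-\Lambda\Ind_{\mathcal G}.$$
By Taylor's formula in the balls, and by \eqref{gronwall}, there is $C_1$ such that if
$C_1e^\ell\|\kappa\|\le1$ and $\omega'=\omega+h$, then
\begin{equation}\label{onestep}
\|\kappa(1)\|\le e^f\|\kappa\|,\qquad\sup_{t\le1}\|\kappa(t)\|\le C_1e^\ell\|\kappa\|.
\end{equation}

The shift $h$ takes values in a fixed finite-dimensional subspace of $\HH$. Write
$\omega=\eta+\omega^\perp$, where $\eta$ is a standard Gaussian vector in this
subspace, with density $\phi$, and is independent of $\omega^\perp$. For fixed
$\omega^\perp$, the size and the Lipschitz constant of $\eta\mapsto h$ are at most
$C\|\kappa\|$. For small $\kappa$, a change of variables bounds the total variation
distance between the laws of $\eta+h$ and $\eta$ by
$$\int\big|\phi(\eta)-\phi(\eta+h)\det(I+D_\eta h)\big|\,d\eta\le C\|\kappa\|.$$
A maximal coupling thus provides, measurably in $(z,\kappa)$, a path $\omega'$ of law
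$\P$ such that $\P(\omega'\ne\omega+h)\le C\|\kappa\|$. We use it at every step.

The function $f$ is tame and upper semicontinuous, and $\mu f<0$ on $\PP_k$. Let $2c$
be the constant given by Proposition \ref{prop:ld}. Call step $N\ge0$ \emph{bad} if
$$\sum_{j\le N}f_j>\frac r4-2c(N+1),\quad\text{or}\quad\ell_N>\frac r4+cN,
\quad\text{or}\quad\omega_N'\ne\omega_N+h_N,$$
and let $\tau-1$ be the first bad step. If $r_0$ is large, \eqref{onestep} gives by
induction that, for $N<\tau$,
$$\|\kappa(N)\|\le e^{r/4-2cN}\|\kappa\|,\qquad
\|\kappa(t)\|\le e^{r-ct}\|\kappa\|\quad(t\le N).$$
The first two kinds of bad step have probability $\lesssim(r+N)^{-p}$, by Proposition
\ref{prop:ld} and Lemma \ref{lem:moments}. On $\{N<\tau\}$, the third has conditional
probability at most $Ce^{-3r/4-2cN}$. Summing over the steps concludes the proof.
\end{proof}

\subsection{Accessibility}

There is no equilibrium towards which we could steer the system. We steer two
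solutions towards each other instead, by way of the extinction set.

\begin{definition}
A point of $E\times\CC^n$ is \emph{reachable} from $(z,\kappa)$ if it equals
$(Z_N,\kappa(N))$ for some integer $N$ and some continuous paths $\omega,\omega'$. It
is \emph{accessible} if it is a limit of reachable points.
\end{definition}

Wiener measure has full support. So, under independent noises, an open set containing
an accessible point is visited with positive probability. The probability of a visit
before a given time is lower semicontinuous in the initial point. Consequently:
\begin{description}
\item[(U)] If an open set contains an accessible point from each point of a compact
set, then there are $N_0$ and $p_0>0$ such that, from every point in a neighbourhood
of the compact set, it is visited by time $N_0$ with probability at least $p_0$.
\end{description}
We write $\kappa_{\le j}=(\kappa_i)_{i\le j}$ and $\kappa_{>j}=(\kappa_i)_{i>j}$.

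\begin{proposition}\label{prop:acc}
Let $0\le k\le n$ and assume $(\mathrm P_k)$. From every point of $E_k\times\CC^n$,
some point $(z,\kappa)$ with $z\in S_k\cap K_k$ and $\kappa_{\le k+1}=0$ is
accessible.
\end{proposition}

\begin{proof}
The set $\Acc$ of accessible points is closed, and by continuity it is stable under
all controls. We often extract limits as follows. Given a sequence in $\Acc$ along
which $\|u\|$ and $\|\kappa\|$ are bounded, we apply one more step with
$\omega=\omega'=0$. By (L2), the new sequence has a limit point, which lies in $\Acc$.

Let $\Acc_j$ be the set of points of $\Acc$ with $z\in S_j$ and $\kappa_{\le j}=0$. If
the same path is used in both copies, then $\Acc_j$ is preserved, and by (L1) no
$\|\kappa_i\|$ increases. For $j\le k$, some such path brings $z$ into $K_j$, by
Corollary \ref{cor:rec}(a). It is therefore enough to prove the three statements
below, and to alternate the last two.

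\medskip\noindent\emph{Step 1 (starvation): $\Acc_0$ is not empty.}
Take $\omega(t)=\omega'(t)=-Lt$, with $L$ so large that $F_1-L\sigma\le-1$. Then
$\|u_1\|$ and $\|u_1'\|$ decay exponentially. By (H2), so do all the other components
in turn. Thus $\|F(\cdot,u)-F(\cdot,u')\|$ is integrable in time, and $\kappa(t)$ stays
bounded by (L1). Any limit point lies in $\Acc_0$.

\medskip\noindent\emph{Step 2 (matching): if $j\le k$, $j<n$ and
$\Acc_j\neq\emptyset$, then $\Acc_j$ contains a point with $\kappa_{j+1}=0$.}
Choose $L$ such that $\mathcal B=\Acc_j\cap\{\|\kappa\|\le L\}$ is not empty. A
minimising sequence for $\|\kappa_{j+1}\|$ on $\mathcal B$ can be taken with
$z\in K_j$. Extracting a limit, we obtain a minimiser $(z,\kappa)\in\mathcal B$. By the
strict inequality in (L1), $\kappa_{j+1}$ is a constant $s$. Suppose that $s\ne0$, and
let $\eps>0$ be small.

If $j=0$, take $\omega=0$ and $\omega'(t)=-\eps st$. By (L1), the values of
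$\kappa_1(1)/s$ lie between $1-\eps\max\sigma$ and $1-\eps\min\sigma$. This contradicts
minimality.

If $j\ge1$, apply Proposition \ref{prop:local} to the $(j+1)$-chain, with initial
discrepancy $(0,\ldots,0,\eps s)$. We obtain paths $\omega,\omega'$ along which this
discrepancy tends to $0$, while $Z_N\in K_j$ infinitely often. Use these paths from
$(z,\kappa)$. Since $m_{j+1}=0$, the equation for $y'_{j+1}$ is linear and does not act
on the other species. Hence $\kappa_{\le j}(t)\to0$ and
$\kappa_{j+1}(t)\to(1-\eps)s$. For $i\ge j+2$ both copies have the potential
$F_i(x,0)$, so $\|\kappa_i\|$ does not increase. A limit extracted along the visits to
$K_j$ again contradicts minimality.

\medskip\noindent\emph{Step 3 (invasion): if $j<k$ and $\Acc_j$ contains a point with
$\kappa_{j+1}=0$, then $\Acc_{j+1}\neq\emptyset$.}
We follow nearby reachable points as they leave $S_j$, in the spirit of the
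Butler-McGehee lemma \cite{FW}. This takes an unbounded time, during which the two
copies must be kept together.

Consider first the $(j+1)$-chain. We claim that there are $R\ge R_j$ and
$\delta,N,L,C$ such that, whenever $W_j(z)<R$ and $\|\kappa\|\le\delta$, some paths
$\omega,\omega'$ bounded by $L$ on $[0,N]$ achieve
\begin{equation}\label{round}
W_j(Z_N)<R-1,\qquad a_{j+1}(N)\ge2-Cm_{j+1},\qquad
\|\kappa(N)\|\le(1+Cm_{j+1})\|\kappa\|.
\end{equation}
We choose the constants so that each of the following four events has probability at
least $9/10$, uniformly in $(z,\kappa)$.
\begin{itemize}
\item $W_j(Z_N)<R-1$. By Corollary \ref{cor:rec}(b), this holds for a large $R$ and
all large $N$.
\item The solution with $m_{j+1}$ replaced by $0$ has $a_{j+1}(N)\ge2$. This holds for
large $N$, by Proposition \ref{prop:ld} with $f=-a_{j+1}-\Ind_{\{m_{j+1}>0\}}$. Indeed,
the mean of $f$ under an ergodic measure on $E_j$ is $-\lambda_{j+1}$ or $-1$.
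\item If $j\ge1$: $\|\kappa(N)\|\le\|\kappa\|$ under the coupling of Proposition
\ref{prop:local}. Here we fix $r$ large in terms of $R$, and take $\delta=e^{-r}$ and
$N\ge r/c$. If $j=0$, we take $\omega'=\omega$ and $\delta=1$, and impose nothing.
\item Both paths are bounded by $L$ on $[0,N]$.
\end{itemize}
Any outcome in the intersection satisfies \eqref{round}. The second inequality, and
the third one when $j=0$, follow from (L1) and Gronwall's lemma, because
$\|u_{j+1}\|\le Cm_{j+1}$ on $[0,N]$.

Return to the $n$-chain. In one \emph{round} we apply, for a time $N$, the paths
attached to the first $j+1$ components. Let $W$ be the weight $W_j$ of these
components, and put
$$m=m_{j+1},\quad s=\sum_{i\ge j+2}(\|u_i\|+\|u'_i\|),\quad
\eps=\|\kappa_{\le j+1}\|,\quad\bar\eps=\|\kappa_{>j+1}\|.$$
Suppose that $W<R$, $\eps\le\delta$ and $m,s\le\eta$, where $\eta$ is a small constant.
During the round, species $j+1$ is at most $Cm$ in both copies. By (H2), the higher
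species then have growth rates at most $-\alpha/2$. By Gronwall's lemma, their presence
changes $\log y_i$ and $\log y_i'$, for $i\le j+1$, by at most $Cs$. For $i\ge j+2$, the
potentials of the two copies differ by at most $C(m+s)$. So the values after the round
satisfy
\begin{gather*}
W^+<R,\qquad2m\le m^+\le Cm,\qquad s^+\le e^{-\alpha/2}s,\\
\eps^+\le(1+Cm)\eps+Cs,\qquad\bar\eps^+\le\bar\eps+C(m+s).
\end{gather*}

We may assume that the given point of $\Acc_j$ has $z\in K_j$. Take reachable points
converging to it. Their values $m^0,s^0,\eps^0$ tend to $0$, and $m^0>0$ because the
initial point lies in $E_k\times\CC^n$. From each of them, repeat the round until
$m>\eta$. The values of $m$ at the start of the rounds sum to at most $2\eta$, and
those of $s$ to at most $Cs^0$. Hence $\eps\le C(\eps^0+s^0)\le\delta$ throughout, and
$\bar\eps$ stays bounded. The final points satisfy $W<R$, $m\in(\eta,C\eta]$, $s\to0$
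and $\eps\to0$. A limit extracted from them lies in $\Acc_{j+1}$.
\end{proof}

\section{Rate of convergence}

\subsection{Coupling of arbitrary solutions}

\begin{proposition}\label{prop:global}
Assume $(\mathrm P_n)$. For any two initial points in $S_n$, there are a coupling and a
random time $T$ such that $\E T^p\lesssim1$ and $\|\kappa(t)\|\le e^{-c(t-T)}$ for all
$t\ge T$.
\end{proposition}

\begin{proof}
Fix $r$ so large that $\P(\tau=\infty)\ge1/2$ in Proposition \ref{prop:local} for all
$z\in K_n$. Let $\mathcal U=\{(z,\kappa):z\in K_n,\ \|\kappa\|<e^{-r}\}$. By Proposition
\ref{prop:acc} with $k=n$, this open set contains an accessible point from every pair
in $S_n\times S_n$. By (U) and Corollary \ref{cor:rec}(c), there are $N_0$ and $p_0>0$
such that independent copies started in $K_n\times K_n$ enter $\mathcal U$ by time $N_0$
with probability at least $p_0$.

Run the two copies independently until both lie in $K_n$. By Corollary
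\ref{cor:rec}(a), this takes longer than $N$ with probability $\lesssim N^{-p}$. Then
make an \emph{attempt}: continue independently for at most $N_0$ steps, and on entering
$\mathcal U$ switch to the coupling of Proposition \ref{prop:local}. The attempt fails
after $N_0$ steps if $\mathcal U$ has not been entered, or at the time $\tau$ if this is
finite. After a failure, wait as before until both copies lie in $K_n$, and make a new
attempt.

Given the past, an attempt never fails with probability at least $p_0/2$, and it fails
after exactly $N$ steps with probability at most $CN^{-p}$. By \eqref{Wgrowth} and the
Cauchy-Schwarz inequality, the weights of the two copies at a failure have bounded
moments of all orders on the event of failure. So the same is true of the time between
two attempts, conditionally on the past. The number of attempts has a geometric tail.
Hence the time $T$ at which the successful attempt enters $\mathcal U$ has all moments
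$\lesssim1$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:pers} and Theorem \ref{thm:rate}}

Let $\varphi$ be as in Theorem \ref{thm:rate}. By Proposition \ref{prop:global},
\begin{equation}\label{twopoint}
|P_t\varphi(u)-P_t\varphi(u')|\le2\,\P(T>t/2)+e^{-ct/2}\lesssim t^{-p}.
\end{equation}
Take $u'=u(s)$ with $s\in[0,1]$ and average, using \eqref{Wgrowth}. This gives
$|P_{t+s}\varphi(u)-P_t\varphi(u)|\lesssim t^{-p}$. So $P_t(u,\cdot)$ is Cauchy for the
bounded Lipschitz distance on probability measures on $\CC^n_{++}$, which is complete.
It converges, faster than any power of $t$, to a probability measure $\Pi$ which does
not depend on $u$ by \eqref{twopoint}. Since $W_n\le C(1+\|u\|+\|\log u\|)$, we obtain
the bound of Theorem \ref{thm:rate}.

By the Feller property $\Pi$ is invariant. It attracts every point, so it is the only
invariant measure on $\CC^n_{++}$, for $(P_t)$ as well as for $P_1$. Thus
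$\PP_n=\{\Pi\}$. Finally, let $\varphi$ be bounded and continuous on $\CC^n$. Apply
Proposition \ref{prop:ld} to
$$f=\pm\Big(\int_0^1\varphi(u(t))\,dt-\Pi\varphi\Big)-\eps,\qquad\eps>0.$$
The Borel-Cantelli lemma gives $\Pi^u_t\varphi\to\Pi\varphi$ almost surely. A countable
family of such functions determines weak convergence. This completes the induction.
\qed

\section{Extinction}

In this section $0\le k<n$ and $(\mathrm P_k)$ holds. We write $K=K_k$, $W=W_k$ and
$m=m_{k+1}$.

\subsection{Negative invasion rate}

\begin{lemma}\label{lem:neg}
If $\lambda_{k+1}<0$, then $m(N)\to0$ almost surely from every $z\in E_k$.
\end{lemma}

\begin{proof}
Let $f^\eta=a_{k+1}-\Ind_{\{m>\eta\}}$. By Lemma \ref{lem:erg}, for every $\mu\in\PP_k$
the mean $\mu f^\eta$ decreases to a negative limit as $\eta\downarrow0$. By compactness
and upper semicontinuity, some $\eta>0$ makes it negative on all of $\PP_k$. By
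Proposition \ref{prop:ld} there is $r$ such that, from every $z\in K$, with probability
at least $1/2$,
$$\sum_{j<N}f^\eta_j\le r-cN\quad\text{for all }N.$$
If $m<\eta e^{-r}$ initially, then on this event $m(N)\le\eta e^{-cN}$ for all $N$, by
induction.

By Proposition \ref{prop:acc}, (U) and Corollary \ref{cor:rec}(c), the open set
$K\cap\{m<\eta e^{-r}\}$ is visited with a probability bounded below on $K$. Hence
$\inf_{z\in K}\P_z(m(N)\to0)>0$. The chain visits $K$ infinitely often, and Lévy's
zero-one law concludes the proof.
\end{proof}

\subsection{The critical case}

We show that near the extinction set, $\log m$ is very close to a non-degenerate
martingale. We then use a convex test function, as in Lamperti's criteria \cite{La}.

\begin{lemma}\label{lem:crit}
If $\lambda_{k+1}=0$, then no invariant measure is carried by $E_{k+1}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a corrector.} For $u,u'\in\CC^k_{++}$, let
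$$\mathcal D(u,u')=\inf\E\int_0^\infty
\|F_{k+1}(\cdot,u(t),0)-F_{k+1}(\cdot,u'(t),0)\|\,dt,$$
where the infimum is over couplings of two solutions of the $k$-chain. For $k=0$ the
variable $u$ is absent and $\mathcal D=0$. We claim that
\begin{equation}\label{Dbound}
\mathcal D(u,u')\lesssim1,\qquad\text{and}\qquad\mathcal D(u,u')\lesssim r^{-p}
\ \text{ if }\ \|\log u-\log u'\|\le e^{-2r},\ r>0.
\end{equation}
On $[j,j+1]$ the integrand is at most $(\ell_j+\ell_j')\min(1,\|\kappa(t)\|)$. So the
first bound follows from Proposition \ref{prop:global} and the Cauchy-Schwarz
inequality. For the second we may assume that $r\ge r_0$. Use the coupling of
Proposition \ref{prop:local} until time $\tau$, and that of Proposition
\ref{prop:global} afterwards. The event $\{\tau=\infty\}$ contributes $\lesssim e^{-r}$.
By \eqref{Wgrowth}, the event $\{\tau=N\}$ contributes
$\lesssim N^C\,\P(\tau=N)^{1/2}$. Summing proves the claim.

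For a positive $y\in C(M)$, let $V_N(u,y)=\E\log\int y(N)$, where $y(t)$ starts from $y$
and solves the linear equation that defines $\lambda_{k+1}$, along the $k$-chain started
from $u$. By (L1), $V_N$ is increasing in $y$, and
\begin{equation}\label{Vprop}
V_N(u,e^sy)=V_N(u,y)+s,\qquad|V_N(u,y)-V_N(u',y)|\le\mathcal D(u,u').
\end{equation}
If $\mu$ is invariant on $S_k$, then $\int V_N(u,\theta_{k+1})\,d\mu=N\lambda_{k+1}=0$.
With Corollary \ref{cor:rec}(b), this gives $|V_N(u,\theta_{k+1})|\lesssim1$ uniformly
in $N$. The Cesàro means of the $V_N$ are thus locally bounded and equicontinuous on a
separable space, and a subsequence converges pointwise. The limit $V$ is increasing in
$y$ and satisfies \eqref{Vprop}. Since $V_{N+1}(u,y)=\E V_N(u(1),y(1))$, dominated
convergence gives
\begin{equation}\label{harmonic}
V(u,y)=\E V(u(1),y(1)).
\end{equation}
For $z\in E_{k+1}$ put $X(z)=-V((u_1,\ldots,u_k),u_{k+1})$, so that
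$|X(z)+\log m|\lesssim1$.

\medskip\noindent\emph{Step 2: the drift of $X$.} We claim that, for the $n$-chain,
\begin{equation}\label{drift}
X(z)-\E_zX(Z_1)\lesssim(1+|\log m|)^{-p},\qquad z\in E_{k+1}.
\end{equation}
Let $y^0$ be as in \eqref{removal}, and put
$X^0=-V\big((m_iy_i^0(1))_{i\le k},\,my^0_{k+1}(1)\big)$. By \eqref{harmonic},
$\E X^0=X(z)$. Also $\E|X^0-X(Z_1)|^2\lesssim1$. Let $L=-\log m$. If $L\le1$, then
$|L|\le W(z)$ and there is nothing more to prove. Otherwise, consider the event
$5\ell+W(z)\le L/2$. Its complement has probability $\lesssim L^{-p}$. On this event,
\eqref{removal} holds with $\eps\le e^{-L/2}$. By monotonicity and \eqref{Vprop},
$$X^0-X(Z_1)\le e^{-L/2}+\mathcal D\big((u_i(1))_{i\le k},(m_iy_i^0(1))_{i\le k}\big),$$
and \eqref{Dbound} with $r=L/4$ gives \eqref{drift}.

\medskip\noindent\emph{Step 3: non-degeneracy.} Let $s>0$ and let $z\in E_k$ satisfy
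$m=0$. Apply Proposition \ref{prop:acc} to $(z,\kappa)$, where $\kappa_{k+1}=3s$ and the
other components vanish. Both copies then start at the point $z$ of $E$, and
$\kappa_{>k+1}$ remains zero. We obtain two paths which lead from $z$ into $K$ at the
same time $N$, and for which the values of $a_{k+1}(N)$ differ by nearly $3s$. For one
of them, $|a_{k+1}(N)|>s$.

This is an open condition on $z$ and on the path. We argue as for (U), on the compact
set $K'\cap\{m=0\}$ of Corollary \ref{cor:rec}(c). Since $X+\log m$ is bounded on
$K\cap E_{k+1}$ and $s$ is arbitrary, we find $N_0$ and $p_0>0$ such that
\begin{equation}\label{variance}
\P_z\big(Z_N\in K\text{ and }|X(Z_N)-X(z)|\ge1\text{ for some }N\le N_0\big)\ge p_0
\end{equation}
for all $z\in K\cap E_{k+1}$ with $X(z)$ large enough.

\medskip\noindent\emph{Step 4: infinite return times.} For $z\in K\cap E_{k+1}$, let
$\varsigma$ be the first $N\ge1$ such that $Z_N\in K$ and either $|X(Z_N)-X(z)|\ge1$ or
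$N\ge N_0$. Put $x=X(z)$ and $\xi=X(Z_\varsigma)-x$. By Corollary \ref{cor:rec},
$\varsigma$ and $\xi$ have moments of all orders, bounded uniformly in $z$. Sum
\eqref{drift} over the steps before $\varsigma$, using
$$\frac1{1+|\log m(j)|}\le\frac{1+|a_{k+1}(j)|}{1+|\log m|}$$
and the Cauchy-Schwarz inequality. For large $x$ we get $\E\xi\ge-Cx^{-4}$, while
$\P(|\xi|\ge1)\ge p_0$ by \eqref{variance}.

Let $\psi(x)=x+1/x$ for $x\ge1$ and $\psi(x)=2$ for $x\le1$. This function is convex,
with $0\le\psi'\le1$, and for $x\ge2$
$$\psi(x+\xi)\ge\psi(x)+\psi'(x)\xi+(x+1)^{-3}\Ind_{\{|\xi|\ge1\}}.$$
So there is $x_0\geq2$ such that $\E\psi(x+\xi)\ge\psi(x)$ whenever $x>x_0$.

Suppose now that an invariant measure $\mu$, which we may take ergodic, is carried by
$E_{k+1}$. Since $\mu(K)>3/4$, we can increase $x_0$ so that
$\mathcal T=K\cap E_{k+1}\cap\{X\le x_0-1\}$ has positive measure. Start from
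$z\in K\cap E_{k+1}$ with $X(z)>x_0$, iterate the stopping time $\varsigma$, and let
$\nu$ be the number of iterations until $X\le x_0$. Up to $\nu$, the values of $\psi(X)$
form a submartingale whose absolute increments have bounded conditional means. If
$\E\nu$ were finite, optional stopping would give $\psi(X(z))\le\psi(x_0)$, which is
false. By the definition of $\varsigma$, the hitting time of $\mathcal T$ is at least
$\nu$. So it has infinite mean from every point of $K\cap E_{k+1}\cap\{X>x_0\}$.

By Proposition \ref{prop:acc}, this last set is visited with positive probability from
every point of $E_{k+1}$. Hence it has positive $\mu$-measure. But Kac's formula implies
that the hitting time of $\mathcal T$ has finite mean from $\mu$-almost every point.
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ext}}

Let $f$ be tame and continuous, with $\mu f\le\beta$ for all invariant $\mu$ on $S_k$.
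We show that, almost surely,
\begin{equation}\label{limsup}
\limsup_{N\to\infty}\frac1N\sum_{j<N}f_j\le\beta .
\end{equation}
Let $\eps>0$. If $\lambda_{k+1}=0$, every measure in $\PP_k$ is carried by $S_k$, by
Lemmas \ref{lem:erg} and \ref{lem:crit}. We then apply Proposition \ref{prop:ld} and
the Borel-Cantelli lemma to $f-\beta-\eps$. If $\lambda_{k+1}<0$, we apply them to
$f-\beta-\eps-L\Ind_{\{m>\eta\}}$. As in Lemma \ref{lem:neg}, this function has negative
mean on $\PP_k$ for large $L$ and small $\eta$, and the indicator vanishes eventually
along the trajectory. This proves \eqref{limsup}.

Apply \eqref{limsup} to $\pm\int_0^1\varphi(u(t))\,dt$ with $\varphi$ bounded and
continuous, to $\pm a_{k+1}$, and to $a_i$ for $i\ge k+2$. The corresponding values of
$\beta$ are given by Lemma \ref{lem:erg}. For $t\in[N,N+1]$, (L2) gives
$$\big|\log\|u_i(t)\|-\log m_i(N)\big|\le2\ell_{N-1}+\ell_N,$$
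which is almost surely $o(N)$. Part (a) follows.

Now let $\lambda_{k+1}<0$. By (a), the species above $k$ tend to $0$ almost surely. Fix
$T\ge1$ and write $t=N+s$ with $s\in[T,T+1)$. Let $\tilde u$ be the solution of the
$k$-chain which starts at time $N$ from $(u_1(N),\ldots,u_k(N))$, with the same noise.
By Gronwall's lemma and Lemma \ref{lem:moments}, $u_i(t)-\tilde u_i(t)\to0$ in
probability for $i\le k$. By Theorem \ref{thm:rate} and Corollary \ref{cor:rec}(b), the
law of $\tilde u(t)$ is within $C/T$ of $\Pi_k$ in the bounded Lipschitz distance,
uniformly in $N$. Letting $t\to\infty$ and then $T\to\infty$ proves (b). \qed

\section{Appendix}\label{sec:app}

\subsection{Proof of Proposition \ref{prop:generic}(a)}

Let $\mathcal K$ be a compact set of pairs of distinct interior points of $M$. The set
of $\sigma\in\Sigma$ for which the $\gamma_j$ separate every pair in $\mathcal K$ is
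open. Countably many such $\mathcal K$ exhaust the pairs of distinct interior points,
so it suffices to show that this set is dense.

For $j\ge2$, an induction gives
$$\gamma_j=2\nabla^j\sigma(\nabla\sigma,\ldots,\nabla\sigma)
+\text{terms involving only derivatives of order less than }j.$$
Consider pairs of $(2d+2)$-jets at distinct interior points $x,x'$. Where
$\nabla\sigma(x)\ne0$, the equations $\gamma_j(x)=\gamma_j(x')$, for $2\le j\le2d+2$,
define a submanifold of codimension $2d+1$. The equations
$\nabla\sigma(x)=\nabla\sigma(x')=0$ and $\sigma(x)=\sigma(x')$ define another one. The
pairs $(x,x')$ form a manifold of dimension $2d$. By the multijet transversality theorem
\cite[Theorem II.4.13]{GG}, a dense set of smooth functions $\tilde\sigma$ on the
interior of $M$ avoids both submanifolds. For these functions the $\gamma_j$ separate
all interior points.

Let $\chi$ be a cut-off function with compact support in the interior, equal to $1$
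near both projections of $\mathcal K$. Given $\sigma\in\Sigma$, take $\tilde\sigma$
close to $\sigma$. Then $\sigma+\chi(\tilde\sigma-\sigma)$ lies in $\Sigma$, is close to
$\sigma$, and separates the pairs in $\mathcal K$. \qed

\subsection{Proof of Proposition \ref{prop:generic}(b)}

Let $x(t)$ solve $\dot x=-\nabla\sigma(x)$, starting near the minimum. Then
$$x_i(t)=\frac{\beta_iq_i(t)}{1-q_i(t)},\qquad q_i(t)=C_ie^{-\beta_it},\qquad
C_i=\frac{x_i(0)}{\beta_i+x_i(0)},$$
and therefore
$$\sigma(x(t))=\min\sigma+\sum_i\beta_i^3\Big(\tfrac12q_i(t)^2+\tfrac43q_i(t)^3+\cdots\Big),$$
with a convergent power series in each $q_i$. This is an analytic function of $t\ge0$,
whose derivatives at $0$ are the numbers $(-1)^j\gamma_j(x(0))$. So these numbers
determine it. The exponents $j\beta_i$ are all distinct, and the coefficient of
$e^{-3\beta_it}$ is $\frac43\beta_i^3C_i^3$. It determines $C_i$, hence $x_i(0)$. Thus
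(H4) holds for $\sigma_*$ close to $\min\sigma$. \qed

\end{document}
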